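\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gel'fand type problems on convex planar domains]{On the shape of the bifurcation diagram of Gel'fand type problems on convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a disk, and on the doubly symmetric domains of Holzmann and Kielh\"ofer, the solutions of
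$-\Delta v=\mu f(v)$, $f>0$, form a curve parametrized by their maximum. We study what remains of this picture on a
convex planar domain with no such symmetry. We prove an inverse maximum principle: for every $f>0$ the
maximum increases along the branch issuing from the origin as long as the Morse index does not exceed one. Hence the Gel'fand
problem has the diagram of the disk on all convex domains of first kind, which answers a question of
Bartolucci and Jevnikar in the convex case. Without the bound on the index the diagram is universal: there is a single positive,
increasing and superlinear $f$ such that every finite family of disjoint closed plane curves appears, up to a rescaling of the axes and an
arbitrarily small error, in the bifurcation diagram of some smooth, uniformly convex domain.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the set of solutions $(\mu,v)$ of
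\begin{equation}\label{P}
-\Delta v=\mu f(v)\ \text{ in }\om,\qquad v=0\ \text{ on }\pa\om,
\end{equation}
where $\om\subset\R^2$ is a smooth bounded domain and $f$ is smooth and positive. The model case is the Gel'fand problem,
$f(t)=e^t$. We write $\Gamma_\infty(\om)$ for the continuum of solutions through $(0,0)$, and we call \emph{bifurcation diagram}
the image of the solution set in the $(\mu,\|v\|_\infty)$-plane. On a disk the solutions with $\mu>0$ are radial \cite{GNN}, so the diagram
is a graph over the $\|v\|_\infty$-axis, whatever $f$ is. Holzmann and Kielh\"ofer \cite{HK} (see also \cite{DGP}) extended this
to domains which are symmetric and convex in two orthogonal directions. What can be said if the symmetry is dropped?

For $f(t)=e^t$ the question was raised by Bartolucci and Jevnikar \cite{BJ}. Recall that $\om$ is \emph{of first kind} if no solution
has mass $\lambda=\mu\int_\om e^v$ equal to $8\pi$. On these domains $\Gamma_\infty(\om)$ is a curve with one bending point
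\cite{Suz,CCL,BL}, and in \cite{BJ} it is parametrized by the energy of the associated mean field equation. The monotonicity of $\|v\|_\infty$
was left open there. After the bending point the Morse index is one, and what is needed is called in \cite{BJ} an inverse maximum
principle: $\|v\|_\infty$ should increase when $\mu$ decreases.

For a general $f$ the natural candidates to replace the symmetric domains are the convex ones. Indeed, Dancer's conjecture \cite{Dan} on the uniqueness of the positive solution of
$-\Delta v=v^p$ on convex planar domains has recently been proved in \cite{BCDT} and \cite{CLPZZ}. By scaling, that theorem says exactly that the conclusion
of \cite{HK} holds on convex domains for $f(t)=t^p$. Convexity of $\om$ is known not to pass to the level sets of $v$ \cite{HNS,Zha}, but
we know of no earlier result which decides whether the solution set is a curve for every $f>0$.

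\medskip

We show that the answer depends on the Morse index. Let $\nu_1<\nu_2\le\dots$ be the Dirichlet eigenvalues of
\[
L=-\Delta-\mu f'(v),
\]
so that the index of $(\mu,v)$ is at most one if and only if $\nu_2\ge0$. Let $\Gamma_1(\om)$ be the connected component of $(0,0)$ in the set of solutions
with $\mu\geq0$ and $\nu_2\ge0$. Our first result is the inverse maximum principle.

\begin{theorem}\label{thmA}
Let $\om$ be convex and let $f$ be smooth and positive on an open interval containing $0$.

$(i)$ Let $(\mu,v)$ solve \eqref{P} with $\mu>0$ and $\nu_2\ge0$, and let $x_0$ be a critical point of $v$. Then the
solutions near $(\mu,v)$ form a smooth curve, parametrized by their value at $x_0$.

$(ii)$ $\Gamma_1(\om)$ is a smooth arc starting at $(0,0)$, along which $\|v\|_\infty$ is strictly increasing. The derivative of $\mu$ along the arc has the sign of $\nu_1\nu_2$.
\end{theorem}

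\begin{corollary}\label{corA}
Let $f(t)=e^t$ and let $\om$ be convex and of first kind. Then $m=\mathrm{sgn}(v)\|v\|_\infty$ is a homeomorphism of $\Gamma_\infty(\om)$ onto $\R$.
There is $m_*>0$ such that $\mu$, as a function of $m$, strictly increases from $-\infty$ to its maximum on $(-\infty,m_*]$ and strictly decreases to $0$ on $[m_*,+\infty)$.
\end{corollary}

This is the diagram of the disk. Our main result says that, once higher Morse indices are allowed, nothing of the kind is true on convex domains.

\begin{definition}\label{draw}
Let $C\subset\R^2$ be a finite union of disjoint smooth Jordan curves and let $\eta>0$. A set $\cK$ of pairs $(\mu,v)$ \emph{draws $C$ within $\eta$} if there are
increasing affine functions $\mathsf a,\mathsf b:\R\to\R$ and a homeomorphism $z\mapsto(\mu_z,v_z)$ of $C$ onto $\cK$ such that
\[
\big|\big(\mathsf a(\mu_z),\mathsf b(\|v_z\|_\infty)\big)-z\big|<\eta\qquad\text{for all }z\in C.
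\]
\end{definition}

\begin{theorem}\label{thmB}
There is $f\in C^\infty(\R)$, with $f>0$, $f'>0$ and $f(t)/t\to+\infty$ as $t\to+\infty$, which has the following property.
For every $C$ and $\eta$ as above there is a smooth convex domain $\om\subset\R^2$, with positively curved boundary and with an axis of symmetry,
such that a union of connected components of the set of positive solutions of \eqref{P} draws $C$ within $\eta$.
\end{theorem}

In particular, for this $f$ and any $N$, there is a convex planar domain on which the solution set contains $N$ disjoint closed loops and $N$ distinct solutions have the same maximum.
So the theorem of \cite{HK} does not extend to convex domains, even if one of the two symmetries is kept, and the results of \cite{BCDT,CLPZZ} depend in an essential way on the
nonlinearity. At the highest point of a loop the conclusion of Theorem \ref{thmA}$(i)$ fails, so the assumption on the index cannot be removed.

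\begin{remark}
Neither can convexity be removed from Theorem \ref{thmA}. In the Appendix we construct a domain on which the inverse maximum principle fails for $f(t)=e^t$ at masses smaller than $8\pi$.
We do not settle the question of \cite{BJ} for non-convex domains of first kind; the example shows that uniqueness and the spectral estimates
valid for $\lambda<8\pi$ cannot settle it by themselves. We also stress that the function $f$ of Theorem \ref{thmB} is not convex, and our construction says nothing about convex nonlinearities.
\end{remark}

Here is an outline of the proofs. For Theorem \ref{thmA} we work with the Green function of $L$ with pole at a critical point of $v$. The bound on the index
leaves it only two nodal domains, while the invariance under translations and dilations makes its normal derivative orthogonal to three functions on $\pa\om$. On a convex domain
these facts are incompatible with a stationary maximum. The last step is the tangent line argument that Lin \cite{Lin} applied to second eigenfunctions; the new point is to apply it to the Green function.

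For Theorem \ref{thmB} we take a long domain and an almost linear $f$. The problem then reduces to an O.D.E. with a \emph{convex} potential, which records the width of the domain, and an arbitrary
nonlinearity. The solutions we construct are staircases, which rise and then fall through many steep fronts. The positions of the fronts obey a recursion. On the
side where the domain widens its linear part is a product of matrices, and these matrices generate all of $SL_2(\R)$. We use this freedom to make the linearized problem
completely degenerate, with the fronts moving like prescribed linear forms in the two coordinates of the diagram. Bending the boundary near each front then adds a function of that linear form to the
bifurcation equation, and sums of such functions give every polynomial. The ingredients taken from elsewhere are the effective potential of a narrow strip
\cite{FS}, the use of slowly varying convex channels (cf. \cite{Zha}), the description of a solution by its fronts \cite{CP}, and the decomposition of
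polynomials into ridge functions \cite{Pin}. The statement is in the spirit of Pol\'a\v cik's realization theorems \cite{Pol}, where however the nonlinearity depends on $x$.

\medskip

Section \ref{sec2} contains the nodal analysis of the linearized equation, and section \ref{sec3} the proofs of Theorem \ref{thmA} and Corollary \ref{corA}. In section \ref{sec4} we
deduce Theorem \ref{thmB} from its one dimensional counterpart, Lemma \ref{key}, which is proved in section \ref{sec5}. The non-convex example is in the Appendix.

\section{Nodal analysis of the linearized equation}\label{sec2}

We denote by $\nn$ the outer normal and by $G_\om$ the inverse of $-\Delta$ with Dirichlet conditions. Solutions of \eqref{P} are the zeros of
\begin{equation}\label{F}
\cF(\mu,v)=v-\mu G_\om f(v),\qquad (\mu,v)\in\R\times C(\overline\om).
\end{equation}
The derivative $D\cF$ is Fredholm of index one, and its kernel consists of the pairs $(c,\phi)$ with $L\phi=cf(v)$ and $\phi=0$ on $\pa\om$.
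We start with the geometric fact used in \cite{Lin}.

\begin{lemma}\label{tangent}
Let $\om$ be convex and let $\pa\om$ be divided into two closed arcs $I,I'$ with common endpoints $p_1\ne p_2$. There is
$(c,a)\in\R\times\R^2$, $(c,a)\ne0$, such that $(cx+a)\cdot\nn$ is nonpositive on one arc and nonnegative on the other.
\end{lemma}

\begin{proof}
We may assume that $\nn$ turns by an angle $\vartheta\le\pi$ along $I$. If $\vartheta=\pi$, take $c=0$ and $a$ tangent to $\pa\om$ at $p_1$. If $\vartheta=0$, then $I$ is a segment
and we take $cx+a=x-p_1$. Otherwise the tangent lines at $p_1,p_2$ meet at a point $p$, and we take $cx+a=x-p$.
The set $\om-p$ lies in the cone polar to the cone $N$ spanned by $\nn(p_1),\nn(p_2)$, and $p_1-p$, $p_2-p$ lie on its two edges. For $x\in I$ we have $\nn(x)\in N$, so $(x-p)\cdot\nn(x)\le0$.
For $x\in I'$ the vector $\nn(x)$ is not in the interior of $N$, so by convexity
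$(x-p)\cdot\nn(x)\ge\max_j(p_j-p)\cdot\nn(x)\ge0$.
\end{proof}

\begin{proposition}\label{iso}
Under the assumptions of Theorem \ref{thmA}$(i)$, the map
\[
(c,\phi)\mapsto\big(L\phi-cf(v),\ \phi(x_0)\big)
\]
is an isomorphism of $\R\times(H^2\cap H^1_0)(\om)$ onto $L^2(\om)\times\R$.
\end{proposition}

\begin{proof}
The map is Fredholm of index zero. If it is not onto, there is $(\Phi,\gamma)\in L^2(\om)\times\R$, not zero, such that
\[
\int_\om\Phi\,L\phi=\gamma\,\phi(x_0)\quad\text{for all }\phi\in H^2\cap H^1_0,\qquad\int_\om\Phi f(v)=0 .
\]
Then $\Phi\not\equiv0$, so $\Phi$ changes sign, and we may assume $\gamma\ge0$. Thus $L\Phi=\gamma\delta_{x_0}$ and $\Phi=0$ on $\pa\om$. The function $\Phi$ is smooth in
$\overline\om\setminus\{x_0\}$; if $\gamma>0$ it tends to $+\infty$ at $x_0$, and we count $x_0$ as a point of $\{\Phi>0\}$.

We claim that $\Phi$ has exactly two nodal domains. If $\gamma=0$, then $\Phi$ is an eigenfunction with eigenvalue $0\le\nu_2$, and this is Courant's theorem. Let $\gamma>0$ and suppose
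that two nodal domains $D_1,D_2$ do not contain $x_0$. The quadratic form of $L$ vanishes on the span of $\Phi\chi_{D_1},\Phi\chi_{D_2}\in H^1_0(\om)$, and this span contains some $\phi\not\equiv0$ orthogonal to the first
eigenfunction. Since $\nu_2\ge0$, $\phi$ minimizes the form on the orthogonal complement of the first eigenfunction, so $L\phi=0$. But $\phi$ vanishes near $x_0$, which contradicts unique continuation.
The claim follows.

Therefore $\{\Phi>0\}$ and $\{\Phi<0\}$ are connected. By the Jordan curve theorem $\pa_\nn\Phi$ cannot take alternating strict signs at four cyclically ordered points of $\pa\om$. So either $\pa_\nn\Phi$ has one sign, or $\pa\om$ consists of two arcs on which
$\pa_\nn\Phi\ge0$ and $\pa_\nn\Phi\le0$ respectively. In both cases there is $(c,a)\neq0$ such that
\begin{equation}\label{sign}
\pa_\nn\Phi\;(cx+a)\cdot\nn\ \text{ does not change sign on }\pa\om .
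\end{equation}
Indeed, in the first case take $c=1$ and $-a\in\om$, and in the second use Lemma \ref{tangent}.

Let $\zeta=(cx+a)\cdot\nabla v$. Then $L\zeta=2c\mu f(v)$ and $\zeta(x_0)=0$. Green's formula gives
\[
0=\int_\om\Phi\,L\zeta-\gamma\zeta(x_0)=\int_{\pa\om}\zeta\,\pa_\nn\Phi=\int_{\pa\om}\pa_\nn v\;\pa_\nn\Phi\;(cx+a)\cdot\nn .
\]
By Hopf's lemma $\pa_\nn v<0$, so the function in \eqref{sign} vanishes identically. Since $(cx+a)\cdot\nn\not\equiv0$, we get $\pa_\nn\Phi=0$ on an open arc. By unique continuation $\Phi\equiv0$, a contradiction.
\end{proof}

\section{Monotonicity of the maximum}\label{sec3}

\begin{proof}[The proof of Theorem \ref{thmA}]
Part $(i)$ follows from Proposition \ref{iso} and the inverse function theorem.

The solutions with $\mu\ge0$ at which $D\cF$ is onto form a smooth one dimensional manifold, whose only boundary point is $(0,0)$.
By Proposition \ref{iso} this manifold contains $\Gamma_1(\om)$. Hence $\Gamma_1(\om)$ is a smooth arc $\tau\mapsto(\mu_\tau,v_\tau)$, where $\tau$ ranges in an interval with left endpoint $0$,
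$(\mu_0,v_0)=(0,0)$, $(\dot\mu,\dot v)\neq0$ and $\dot\mu_0>0$. We have $L\dot v=\dot\mu f(v)$, so by Proposition \ref{iso},
\begin{equation}\label{nonzero}
\dot v_\tau(x)\ne0\quad\text{whenever $\tau>0$ and }\nabla v_\tau(x)=0 .
\end{equation}
Put $M(\tau)=\max v_\tau$, and call $\tau>0$ \emph{good} if $\dot v_\tau>0$ at every maximum point of $v_\tau$. Small values of $\tau$ are good by the maximum principle, and by compactness the good values form a relatively open set.
Suppose that all $\tau\in(0,\tau_0)$ are good. Then the lower right derivative of $M$ is positive on $(0,\tau_0)$, so $M$ is strictly increasing on $[0,\tau_0]$. If $x_0$ is a maximum point of $v_{\tau_0}$, then for $\tau<\tau_0$,
\[
v_\tau(x_0)\le M(\tau)<M(\tau_0)=v_{\tau_0}(x_0).
\]
Thus $\dot v_{\tau_0}(x_0)\ge0$, and $\tau_0$ is good by \eqref{nonzero}. So every $\tau>0$ is good and $M$ is strictly increasing.

Finally we claim that $\dot\mu=\varrho\,\nu_1\nu_2$ for a continuous function $\varrho$ with no zeros; since $\varrho(0)>0$, this will conclude the proof. Where $\nu_1\nu_2\neq0$ the operator $L$ is invertible and $\dot\mu\ne0$.
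Suppose that $\nu_j=0$ at $\tau_0$, for $j=1$ or $j=2$. The kernel of $D\cF$ is one dimensional, so $\nu_j$ is simple and $\dot v$ is a nonzero multiple of the eigenfunction $\phi_j$. Since $D\cF$ is onto, $\int_\om f(v)\phi_j\neq0$.
Near $\tau_0$ we can choose $\phi_j$ continuously, and
\[
\nu_j\int_\om\dot v\,\phi_j=\dot\mu\int_\om f(v)\phi_j ,
\]
where both integrals are different from zero. As $\nu_1<\nu_2$, the claim follows.
\end{proof}

For the Gel'fand problem we use the following known facts.

\medskip
\noindent{\bf Theorem A} (\cite{Suz,CCL,BL,BJ}). {\it Let $f(t)=e^t$ and let $\om\subset\R^2$ be a smooth bounded domain. For each $\lambda\in[0,8\pi)$ problem \eqref{P} has exactly one solution
$(\mu_\lambda,v_\lambda)$ of mass $\lambda$. It depends continuously on $\lambda$ and satisfies $\nu_2>0$. If $\om$ is of first kind, these are all the points of $\Gamma_\infty(\om)$ with $\mu\ge0$,
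and there is $\lambda_*\in(0,8\pi)$ such that $\mu_\lambda$ strictly increases on $[0,\lambda_*]$ and strictly decreases to $0$ on $[\lambda_*,8\pi)$.}

\medskip
Here $\nu_2>0$ because, by \cite[Theorem A]{BJ}, the quadratic form of $L$ is positive definite on the hyperplane $\int_\om e^v\phi=0$.

\begin{proof}[The proof of Corollary \ref{corA}]
By Theorem A, $\lambda\mapsto(\mu_\lambda,v_\lambda)$ is an injective path in the arc $\Gamma_1(\om)$, starting at its endpoint. By Theorem \ref{thmA}, $\|v_\lambda\|_\infty$ is strictly increasing on $[0,8\pi)$.
It is unbounded, because $\int_\om e^{v_\lambda}=\lambda/\mu_\lambda\to+\infty$ as $\lambda\to8\pi$. For $\mu<0$ the solution is unique and negative, and it strictly increases with $\mu$ by the maximum principle. Moreover
$-v\ge|\mu|e^{-\|v\|_\infty}G_\om1$, so $\|v\|_\infty\to+\infty$ as $\mu\to-\infty$. The conclusion follows with $m_*=\|v_{\lambda_*}\|_\infty$.
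\end{proof}

\section{The proof of Theorem \ref{thmB}}\label{sec4}

The loops will be carried through several limits, by means of the following notion. Let $\cF$ be a $C^1$ map from an open subset of a Banach space into another Banach space. A \emph{regular set} of $\cF$ is a compact one dimensional
$C^1$ submanifold without boundary, at each point of which $\cF=0$ and $D\cF$ is onto with one dimensional kernel. By the implicit function theorem a regular set is open and closed in $\cF^{-1}(0)$, so it is a union of
connected components of $\cF^{-1}(0)$.

\begin{lemma}\label{persist}
Let $\cK$ be a regular set of $\cF$, and let $\cF_k$ be $C^1$ maps, defined in a fixed neighborhood of $\cK$, such that
\[
\cF_k(z_k)\to0,\qquad D\cF_k(z_k)\to D\cF(z)\qquad\text{whenever }z_k\to z\in\cK .
\]
Then for large $k$ there are homeomorphisms $\gamma_k$ of $\cK$ onto regular sets of $\cF_k$, which converge uniformly to the identity.
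\end{lemma}

\begin{proof}
Embed $\cK$ in some $\R^N$ by a continuous linear map and compose with a neighborhood retraction. This gives a $C^1$ retraction $r$ of a neighborhood of $\cK$ onto $\cK$. In local coordinates on $\cK$, the map
$(D\cF,Dr)(z)$ is an isomorphism for each $z\in\cK$. By compactness, on a ball of small fixed radius around $z$ and for large $k$, $(D\cF_k,Dr)$ is close to this isomorphism, uniformly in $z$. Also $\cF_k\to0$ uniformly on $\cK$.
By the contraction principle the equations $\cF_k=0$, $r=z$ have a unique solution $\gamma_k(z)$ in that ball, and $\gamma_k(z)\to z$ uniformly. The map $\gamma_k$ is $C^1$ and $r\circ\gamma_k$ is the identity, so $\gamma_k(\cK)$ is a regular set.
\end{proof}

Since the inequality in Definition \ref{draw} is strict, the property of drawing $C$ within $\eta$ is preserved by such perturbations. The heart of the matter is the following one dimensional statement.

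\begin{lemma}\label{key}
Given $C$ and $\eta$, there are a bounded interval $J=(X_-,X_+)$, a smooth convex function $U$ on $\R$ and a polynomial $h$ with $h(0)=0$, such that the map
\begin{equation}\label{ode}
\R\times(H^2\cap H^1_0)(J)\to L^2(J),\qquad(\Lambda,A)\mapsto A''+(\Lambda-U)A+h(A),
\end{equation}
has a regular set which draws $C$ within $\eta$ and on which $A>0$ in $J$.
\end{lemma}

We postpone its proof to the next section, and first transfer it to a long convex domain.

\begin{proposition}\label{thin}
Given $C$ and $\eta$, there are a bounded convex domain $\om_*$ with an axis of symmetry, and $f_*\in C^\infty(\R)$ with $f_*(0)=0$ and $\frac12\le f_*'\le2$, such that the corresponding map \eqref{F} has a regular set which draws $C$ within $\eta$ and on
which $\mu>0$ and $v>0$ in $\om_*$.
\end{proposition}

\begin{proof}
Let $J,U,h$ and the regular set $\cK$ be given by Lemma \ref{key}, and let $A\le m$ on $\cK$. On the rectangle $Q=J\times(-\frac\pi2,\frac\pi2)$, with coordinates $(X,Y)$, put
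\[
\Pi u(X)=\frac2\pi\int_{-\pi/2}^{\pi/2}u(X,Y)\cos Y\,dY,\qquad \Pi^\perp u=u-(\Pi u)\cos Y .
\]
Since $\Pi(\cos^kY)>0$ for every $k$, there is a polynomial $g$ with $g(0)=0$ and $\Pi\big(g(A\cos Y)\big)=h(A)$. We cut it off outside $[-1,m+1]$, so that $g\in C_c^\infty(\R)$. For small $\eps>0$ let
\[
\ell=1-\tfrac12\eps^2U,\qquad\om_*=\big\{(x,y):\eps x\in J,\ |y|<\tfrac\pi2\ell(\eps x)\big\},\qquad f_*(t)=t+\eps^2g(t).
\]
The domain is convex because $U$ is. Write $\mu=1+\eps^2\Lambda$ and $v(x,y)=u(\eps x,y/\ell(\eps x))$. Then \eqref{P} becomes the Dirichlet problem in $Q$ for
\begin{equation}\label{resc}
\eps^2u_{XX}+u_{YY}+u+\eps^2\mathcal N=0,\qquad\mathcal N=Uu_{YY}+\Lambda u+\mu g(u)+\eps^2\mathcal D_\eps u,
\end{equation}
where $\mathcal D_\eps$ is a combination of $\pa_X\pa_Y$, $\pa_Y^2$, $\pa_Y$ with uniformly bounded coefficients.

Let $Z=\{w\in L^2(Q):\Pi w=0\}$ and let $T_\eps$ be the inverse of $\eps^2\pa_X^2+\pa_Y^2+1$ on $Z$, with Dirichlet conditions. In the double sine basis the eigenvalues of this operator on $Z$ are
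$-(\eps^2\pi^2j^2/|J|^2+k^2-1)$, with $j\ge1$ and $k\ge2$. Since $\sum_{j,k}(\eps^2j^2+k^2)^{-2}\le c/\eps$, it follows that
\begin{equation}\label{est}
\|\pa_YT_\eps w\|_2+\|\pa_Y^2T_\eps w\|_2+\eps\|\pa_X\pa_YT_\eps w\|_2+\eps^{1/2}\|T_\eps w\|_\infty\le c\|w\|_2 ,
\end{equation}
with $c$ independent of $\eps$. Every $u\in(H^2\cap H^1_0)(Q)$ can be written in a unique way as $u=A\cos Y+\eps T_\eps w$, with $A\in(H^2\cap H^1_0)(J)$ and $w\in Z$. In these unknowns \eqref{resc} reads
\[
\big(A''+\Pi\mathcal N,\ w+\eps\Pi^\perp\mathcal N\big)=0\quad\text{in }L^2(J)\times Z .
\]
By \eqref{est}, as $\eps\to0$ the left hand side converges in $C^1$, in a bounded neighborhood of $\cK\times\{0\}$, to $\big(A''+(\Lambda-U)A+h(A),\,w\big)$. Lemma \ref{persist} gives a regular set of \eqref{resc} close to $\cK\times\{0\}$, and on it
$\|u-A\cos Y\|_\infty=O(\eps^{1/2})$. As $\mu$ is an increasing affine function of $\Lambda$, the corresponding pairs $(\mu,v)$ draw $C$ within $\eta$ for small $\eps$. They form a regular set of \eqref{F}: by $H^2$ regularity on convex domains \cite[Theorem 3.2.1.2]{Gri} the two
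linearizations have the same kernel, and $D\cF$ has index one.

It remains to show that $v>0$. Suppose that along a sequence $\eps\to0$ one of these solutions has a negative part $v^-\not\equiv0$. Since $|g(t)|\le c|t|$, testing the equation with $v^-$ gives
$\|\nabla v^-\|_2^2\le(1+c\eps^2)\|v^-\|_2^2$. The Poincar\'e inequality on vertical segments gives $\|\pa_yv^-\|_2^2\ge(1-c\eps^2)\|v^-\|_2^2$. Hence $\|\pa_xv^-\|_2^2\le c\eps^2\|v^-\|_2^2$, and so $u^-/\|u^-\|_2$ is bounded in $H^1(Q)$, and therefore in $L^4(Q)$.
On the other hand a subsequence of $u$ converges uniformly to a function which is positive in $Q$, so $|\{u<0\}|\to0$. This contradicts H\"older's inequality. Thus $v\ge0$, and $v>0$ by the strong maximum principle.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thmB}]
The smooth embeddings of finitely many circles in the plane form a separable set for the uniform distance. So it is enough to treat a suitable sequence $(C_j,\eta_j)$, $j\geq1$.
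Let $\om_j^*,f_j,\cK_j$ be given by Proposition \ref{thin} for $(C_j,\eta_j)$, and let $v<m_j$ on $\cK_j$. We place rescaled copies of the $f_j$ at widely separated heights.

Start with $F_0(t)=e^t$ and $t_0=1$. Suppose that $t_{j-1}$ and $F_{j-1}\in C^\infty(\R)$ have been defined, with $F_{j-1}>0$ and $F_{j-1}'$ positive and bounded on $(-\infty,t_{j-1}+1]$. Choose $c_j\ge j$ such that $c_jt/2>F_{j-1}(t)$ on $[t_{j-1},t_{j-1}+1]$, and a smooth nondecreasing
$\varsigma$ with $\varsigma=0$ for $t\le t_{j-1}$ and $\varsigma=1$ for $t\ge t_{j-1}+1$. For $T>0$ put
\[
F_j(t)=(1-\varsigma(t))F_{j-1}(t)+\varsigma(t)\,c_jTf_j(t/T),\qquad\tilde f_T(t)=\frac{F_j(Tt)}{c_jT}.
\]
Since $t/2\le Tf_j(t/T)\le2t$ for $t\geq0$, the function $F_j$ is positive, and $F_j'$ is positive and bounded on $\R$ independently of $T$. Thus $\tilde f_T'$ is uniformly bounded, and $\tilde f_T=f_j$ for $t\ge(t_{j-1}+1)/T$.

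Let $\om^T\subset\om_j^*$ be smooth convex domains with positively curved boundary and with the same axis of symmetry, which exhaust $\om_j^*$ as $T\to\infty$. Extend $G_{\om^T}$ by zero. By the maximum principle the norm of $G_{\om_j^*}-G_{\om^T}$ on $L^\infty$ is
$\|G_{\om_j^*}1-G_{\om^T}1\|_\infty$, which tends to zero. Moreover, if $v_T\to v$ uniformly and $v>0$ in $\om_j^*$, then $\tilde f_T(v_T)\to f_j(v)$ and $\tilde f_T'(v_T)\to f_j'(v)$ boundedly and pointwise, and hence in $L^2(\om_j^*)$.
As $G_{\om_j^*}$ is bounded from $L^2$ to $C(\overline{\om_j^*})$, Lemma \ref{persist} applies to the maps $v-\mu G_{\om^T}\tilde f_T(v)$. For a large $T$, which we now fix, this map has a regular set which draws $C_j$ within $\eta_j$ and on which $\mu>0$ and $v<m_j$.
The pairs $(\mu/c_j,Tv)$ then form a regular set for \eqref{P} with $\om=\om^T$ and $f=F_j$. It draws $C_j$ within $\eta_j$, and it consists of positive solutions, since $F_j>0$.
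We put $t_j=t_{j-1}+Tm_j+1$, which completes the induction.

Since $F_k=F_j$ on $(-\infty,t_j]$ for $k\ge j$, the limit $f=\lim F_j$ is smooth, $f>0$, $f'>0$, and all the regular sets found above are regular sets for $f$. Finally $f(t)\ge(j-1)t/2$ on $[t_{j-1},t_j]$, so $f$ is superlinear.
\end{proof}

\section{The proof of Lemma \ref{key}}\label{sec5}

We write $z=(p,e)$ for the coordinates in the plane of $C$. In the end $p$ will be proportional to $\Lambda$, and $e$ will be an affine function of $\max A$.
We say that a subset of $\R^2$, or of $\R^3$ with coordinates $(x,p,e)$, \emph{follows $C$} if it is the image of $C$ under a homeomorphism whose $(p,e)$ components are within $\eta$ of the identity.

Near $C$ the signed distance is smooth and has $C$ as a regular set. Approximating it in $C^1$ and using Lemma \ref{persist}, we find a polynomial $P(p,e)$ with a regular set which follows $C$.
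Let $d$ be its degree and let $B$ be a closed disk containing this set in its interior. For $k\le d$ the powers $(e+jp)^k$, $j=0,\dots,d$, span the homogeneous polynomials of degree $k$. Hence there are polynomials $P_j$ in one variable such that
\begin{equation}\label{ridge}
P(p,e)-P(0,0)=\sum_{j=0}^dP_j(e+jp),\qquad P_j(0)=0 .
\end{equation}

\medskip
\noindent{\bf Step 1. A degenerate linear recursion.}
Given $\alpha_1,\dots,\alpha_n>0$, define linear forms in $(p,e)$ by
\begin{equation}\label{lin}
e_0=e,\quad\xi_1=-2e,\qquad e_i=e_{i-1}+p+\xi_i,\quad\xi_{i+1}=\xi_i-\alpha_ie_i\qquad(1\le i\le n).
\end{equation}
We claim that $n$ and the $\alpha_i$ can be chosen so that:
\begin{itemize}
\item[(a)] each of the forms $\pm(e+jp)$, $j=0,\dots,d$, occurs among $\xi_1,\dots,\xi_n$;
\item[(b)] $e_k=e+p$ for some $1\le k<n$;
\item[(c)] $e_n=e$ and $\xi_{n+1}=0$.
\end{itemize}
Indeed, the columns $S_i=(e_i,\,\xi_{i+1}+p)^{t}$ satisfy
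\[
S_i=T_{\alpha_i}S_{i-1},\qquad T_\alpha=\begin{pmatrix}1&1\\-\alpha&1-\alpha\end{pmatrix}\in SL_2(\R).
\]
Let $\mathcal S$ be the semigroup generated by the $T_\alpha$, $\alpha>0$. Since $T_2^2=-I$, it contains $T_2^{-1}$ and hence
$T_\alpha T_2^{-1}=\left(\begin{smallmatrix}1&0\\2-\alpha&1\end{smallmatrix}\right)$. Taking products, $\mathcal S$ contains all the lower triangular unipotent matrices, and also their conjugates by $T_2$. These are two distinct one parameter groups of unipotent matrices,
so they generate $SL_2(\R)$, and $\mathcal S=SL_2(\R)$. Starting from $S_0=(e,p-2e)^t$ we can therefore visit, one after the other, any pairs of linear forms having the same determinant as $(e,p)^t$. We visit pairs with second entries $p\pm(e+jp)$, then $(e+p,p)^t$, and finally $(e,p)^t$.
This proves the claim.

\medskip
\noindent{\bf Step 2. A convex perturbation.}
We show that there are $a_1,\dots,a_n>0$, $c\in\R$ and smooth convex functions $W_1,\dots,W_n$, with
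\begin{equation}\label{W}
W_i(0)=0,\qquad W_i''\in C_c^\infty(\R),\qquad\sup W_i'\le\inf W_{i+1}',
\end{equation}
such that, if
\begin{equation}\label{nonlin}
\hat e_0=e,\quad\hat\xi_1=-2e,\qquad\hat e_i=\hat e_{i-1}+p-W_i(\hat\xi_i),\quad\hat\xi_{i+1}=\hat\xi_i-a_i\hat e_i,
\end{equation}
then the function $\hat\xi_{n+1}-c$ has a regular set which follows $C$.

We take $W_i(t)=-t+\delta\psi_i(t)$ and $a_i=\alpha_i+\delta\beta_i$. For $\delta=0$, \eqref{nonlin} reduces to \eqref{lin}. Let a dot denote $\pa_\delta$ at $\delta=0$, applied to the solution of \eqref{nonlin}. Then $\dot e_0=\dot\xi_1=0$ and
\[
\dot e_i=\dot e_{i-1}+\dot\xi_i-\psi_i(\xi_i),\qquad\dot\xi_{i+1}=\dot\xi_i-\alpha_i\dot e_i-\beta_ie_i .
\]
Let $\chi_i$ and $\sigma_i$ be the coefficients of $e$ in the forms $\xi_i$ and $e_i$, so that $\sigma_i=\sigma_{i-1}+\chi_i$ and $\chi_{i+1}=\chi_i-\alpha_i\sigma_i$. The Wronskian $w_i=\sigma_i\dot\xi_{i+1}-\chi_{i+1}\dot e_i$ satisfies
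\[
w_i=\sigma_i\dot\xi_i-\chi_i\dot e_i-\beta_i\sigma_ie_i=w_{i-1}+\chi_i\psi_i(\xi_i)-\beta_i\sigma_ie_i .
\]
We have $w_0=0$, and $w_n=\dot\xi_{n+1}$ by (c). Hence
\begin{equation}\label{wron}
\dot\xi_{n+1}=\sum_{i=1}^n\chi_i\psi_i(\xi_i)-\sum_{i=1}^n\beta_i\sigma_ie_i .
\end{equation}

Let $|\xi_i|\le R_0$ on $B$ for all $i$, and choose $N$ such that all the functions $P_j(t)+Nt^2$ are strictly convex on $[-R_0-1,R_0+1]$. By (a), for each $j$ we can pick an index with $\xi_i=e+jp$, so that $\chi_i=1$, and an index with $\xi_i=-(e+jp)$, so that $\chi_i=-1$.
On $[-R_0,R_0]$ we put $\psi_i=P_j(t)+Nt^2$ at the first index and $\psi_i=Nt^2$ at the second, and we put $\psi_i=0$ at all the indices not picked. By \eqref{ridge} the first sum in \eqref{wron} equals $P-P(0,0)$ on $B$.
We extend each $\psi_i$ to a smooth convex function with $\psi_i''\in C_c^\infty(\R)$, and then add to it a linear term $L_it$, with $L_i$ increasing so fast that $\sup\psi_i'\le\inf\psi_{i+1}'$. This adds a linear form in $(p,e)$ to the first sum. By (b) and (c) we have
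$\sigma_ke_k=e+p$ and $\sigma_ne_n=e$, so we can cancel that form by a choice of $\beta_k$ and $\beta_n$, the other $\beta_i$ being zero.

Now $\dot\xi_{n+1}=P-P(0,0)$ on $B$. Since $\xi_{n+1}=0$, we conclude that $\delta^{-1}\hat\xi_{n+1}+P(0,0)\to P$ in $C^1(B)$ as $\delta\to0^+$. By Lemma \ref{persist}, a small $\delta>0$ and $c=-\delta P(0,0)$ have the required properties.

\medskip
\noindent{\bf Step 3. The two sides.}
Put $a_0=1$, $W_i^+=W_i$ and $W_i^-(t)=\kappa t$. For $(x,p,e)\in\R^3$ define
\begin{equation}\label{two}
e_0^\pm=e,\quad\xi_1^\pm=\pm x-a_0e,\qquad e_i^\pm=e_{i-1}^\pm+p-W_i^\pm(\xi_i^\pm),\quad\xi_{i+1}^\pm=\xi_i^\pm-a_ie_i^\pm .
\end{equation}
The linear form $\xi_{n+1}^-$ is a polynomial of degree $n$ in $\kappa$, with leading coefficient $a_1\cdots a_n(-x-e)$. So, as $\kappa\to+\infty$, the map
\[
\big((\kappa^na_1\cdots a_n)^{-1}\xi_{n+1}^-,\ \xi_{n+1}^+-c\big)
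\]
converges in $C^1_{loc}$ to $(-x-e,\ \xi^+_{n+1}-c)$. On the plane $x=-e$ the recursion with the sign $+$ is \eqref{nonlin}. By Step 2 and Lemma \ref{persist} we can fix $\kappa$, with $-\kappa<\inf W_1'$, such that $(\xi_{n+1}^-,\xi_{n+1}^+-c)$ has a regular set in $\R^3$ which follows $C$.
We fix $R$ such that $|\xi_i^\pm|,|e_i^\pm|<R-1$ in a bounded neighborhood $\mathcal O$ of this set, and such that all the $W_i''$ are supported in $(-R,R)$.

\medskip
\noindent{\bf Step 4. One convex potential.}
For $\theta_0,\dots,\theta_n>0$ put
\[
b_i=a_i(2\theta_i)^{3/2},\qquad\ell_i(E)=\frac{b_i}{\sqrt{2(E+\theta_i)}},\qquad\text{so that}\quad\ell_i'(E)=-a_i\Big(1+\frac E{\theta_i}\Big)^{-3/2}.
\]
As $\theta_i\to+\infty$ we have $\ell_i\to+\infty$ and $\ell_i'\to-a_i$ locally uniformly. Given a function $V$, consider the recursion
\begin{equation}\label{fronts}
\begin{aligned}
&E_0^\pm=e,\qquad &&X_1^\pm=x\pm\ell_0(e),\\
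&E_i^\pm=E_{i-1}^\pm+p-V(X_i^\pm),\qquad &&X_{i+1}^\pm=X_i^\pm\pm\ell_i(E_i^\pm)\qquad(1\le i\le n),
\end{aligned}
\end{equation}
and denote by $\bar E_i^\pm,\bar X_i^\pm$ its solution for $(x,p,e)=0$.

Let $\omega>0$. We construct $V$ and the $\theta_i$ by induction, starting with $V(X)=-\kappa X$ for $X\le0$. Suppose that $\bar E_i^\pm$ are known, for some $0\le i\le n$. Choose $\theta_i$ so large that, on both intervals $|E-\bar E_i^\pm|\le R$,
\begin{equation}\label{theta}
E+\theta_i>1,\qquad\ell_i(E)>2R+1,\qquad|\ell_i'(E)+a_i|<\omega .
\end{equation}
This determines $\bar X_{i+1}^\pm$. If $i<n$ we continue $V$ to the right by setting
\[
V'(\bar X_{i+1}^++t)=W_{i+1}'(t)\qquad\text{for }|t|\le R,
\]
and by filling the gap with a smooth nondecreasing $V'$. This is possible by \eqref{W}, \eqref{theta} and $-\kappa<\inf W_1'$, and it determines $\bar E^\pm_{i+1}$. At the end we continue $V$ as an affine function.
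The result is smooth and convex on $\R$, and
\[
V(\bar X_i^\pm\pm t)-V(\bar X_i^\pm)=W_i^\pm(t)\qquad\text{for }|t|\le R,\quad1\le i\le n .
\]
Therefore the increments $E_i^\pm-\bar E_i^\pm$ and $\pm(X_i^\pm-\bar X_i^\pm)$ satisfy \eqref{two}, except that each linear function $t\mapsto-a_it$ is replaced by $t\mapsto\ell_i(\bar E_i^\pm+t)-\ell_i(\bar E_i^\pm)$.
By \eqref{theta}, as $\omega\to0$ these increments converge in $C^1(\mathcal O)$ to $e_i^\pm$ and $\xi_i^\pm$. Put $X_-=\bar X_{n+1}^-$ and $X_+=\bar X_{n+1}^++c$. By Lemma \ref{persist}, for a small $\omega$, which we fix, the map
\begin{equation}\label{shoot}
(x,p,e)\mapsto\big(X_{n+1}^--X_-,\ X_{n+1}^+-X_+\big)
\end{equation}
has a regular set in $\mathcal O$ which follows $C$. Moreover $E_i^\pm+\theta_i>1$ on $\mathcal O$.

\medskip
\noindent{\bf Step 5. From the recursion to the O.D.E.}
Let $A_i=\sqrt{2(n-i)}$ for $0\le i\le n$, so that $A_n=0$ and $\int_{A_i}^{A_{i-1}}A\,dA=1$. Fix a smooth nondecreasing function $\gamma$ with $\gamma(t)=0$ for $t\le0$ and $\gamma(t)=t$ for $t\ge1$. For small $\rho>0$ let $A_*=A_0+\rho b_0$, and let $H\in C^\infty(\R)$ be as follows:
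\begin{itemize}
\item $H=-\theta_i$ on the \emph{plateau} $[A_i,A_i+\rho b_i]$, $0\le i\le n$, and $H=-\theta_n$ for $A\le0$;
\item on the \emph{front} $[A_i+\rho b_i,A_{i-1}]$, $1\le i\le n$, we have $H=-\rho^{-4}$, except on two end intervals of length $\rho^2$, where $H$ is monotone;
\item $H(A)=-\theta_0+\gamma\big((A-A_*)/\rho^2\big)$ for $A\ge A_*$.
\end{itemize}
For $(x,p,e)\in\mathcal O$ consider the Cauchy problem
\begin{equation}\label{cauchy}
A''+\rho^2\big[(p-V(X))A+H'(A)\big]=0,\qquad A(x)=A_*+\rho^2(e+\theta_0),\quad A'(x)=0 .
\end{equation}
The energy $E=(A')^2/(2\rho^2)+H(A)$ equals $e$ at $X=x$. As long as $A$ is strictly decreasing in $|X-x|$, we can use it as the independent variable on the side $\pm(X-x)>0$, and we get
\begin{equation}\label{hodo}
\frac{dX}{dA}=\mp\frac1{\rho\sqrt{2(E-H(A))}},\qquad\frac{dE}{dA}=(V(X)-p)A .
\end{equation}
We follow the solution downwards on each side and let $\rho\to0$. All the limits below hold in $C^1$ with respect to $(x,p,e)$, by the continuous dependence theorem for the equations and for their linearizations.

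\emph{The top.} Writing $A=A_*+\rho^2\hat A((X-x)/\rho)$, we get $\hat A''+\gamma'(\hat A)=O(\rho^2)$, with $\hat A(0)=e+\theta_0>1$ and $\hat A'(0)=0$. For $\rho=0$ the solution decreases to $0$ in finite time and crosses it transversally.
So $A$ has a nondegenerate maximum at $x$ and descends to $A_*$, and at that level $(X,E)\to(x,e)$.

\emph{A plateau.} With $A=A_i+\rho s$, $0\le s\le b_i$, the system \eqref{hodo} becomes $dX/ds=\mp(2(E+\theta_i))^{-1/2}$, $dE/ds=O(\rho)$. In the limit the descent across the plateau is the map $(X,E)\mapsto(X\pm\ell_i(E),E)$.

\emph{A front.} Suppose that the $i$-th front is entered with $(X,E)$ close to $(X_i^\pm,E_{i-1}^\pm)$. On the upper end interval $E$ stays close to $E_{i-1}^\pm$ and $H\le-\theta_{i-1}$, so $E-H>\frac12$. On the middle part $E-H\geq\rho^{-4}/2$. On both pieces the right hand side of the first equation in \eqref{hodo}, and its derivative in $E$, have
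integral $O(\rho)$. So in the limit $X$ is constant, and $E$ changes by $(p-V(X))\int_{A_i}^{A_{i-1}}A\,dA=p-V(X)$. On the lower end interval $E$ is then close to $E_i^\pm$ and $H\le-\theta_i$, so again $E-H>\frac12$ and the same bound holds. In the limit the descent across the front is the map $(X,E)\mapsto(X,E+p-V(X))$.

The composition of these maps is \eqref{fronts}. Hence, for small $\rho$, the solution of \eqref{cauchy} decreases strictly on both sides of $x$ until it reaches simple zeros $Z_-<x<Z_+$, and $Z_\pm\to X_{n+1}^\pm$ in $C^1$ near the regular set of \eqref{shoot}. By Lemma \ref{persist} we can fix $\rho$ such that
$(Z_--X_-,Z_+-X_+)$ has a regular set which follows $C$.

Put $\Lambda=\rho^2p$, $U=\rho^2V$ and $h=\rho^2H'$, and note that $h(0)=0$. Each point of this regular set gives a zero $(\Lambda,A)$ of \eqref{ode}, with $A>0$ in $J$. The correspondence is injective, because $x$ is the only maximum point of $A$ and
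\[
\max A=A_*+\rho^2(e+\theta_0).
\]
So these zeros draw $C$ within $\eta$. Since $A''(x)\neq0$, the variations of $(x,p,e)$ correspond bijectively to the solutions $(\dot\Lambda,\dot A)$ of the linearized equation, and the variation of $Z_\pm$ is $-\dot A(X_\pm)/A'(X_\pm)$. Thus the derivative of \eqref{ode}, which is Fredholm of index one, has a one dimensional kernel,
and we have a regular set of \eqref{ode}.

Finally we approximate $h$, in $C^1$ on a compact interval containing the values of $A$ in its interior, by polynomials which vanish at $0$, and we apply Lemma \ref{persist} once more. Positivity is preserved, because $H^2(J)\subset C^1(\overline J)$ and $A'(X_-)>0>A'(X_+)$.\qed

\section{Appendix}

We show that convexity is needed in Theorem \ref{thmA}, even for the Gel'fand problem in the range covered by Theorem A.

\begin{proposition}
Let $f(t)=e^t$. There are a smooth doubly connected domain and two masses $0<\lambda_1<\lambda_2<8\pi$ such that the corresponding solutions have Morse index one,
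$\mu_{\lambda_1}>\mu_{\lambda_2}$ and $\|v_{\lambda_1}\|_\infty>\|v_{\lambda_2}\|_\infty$.
\end{proposition}

\begin{proof}
On the annulus $e^{-T}<|x|<1$ put $s=\log|x|$. For $|y|\le1$ and large $T$, the function
\[
v=-2s-2\log\frac{\cosh(ks+y)}{\cosh y}=2(k-1)s+2\log\frac{1+e^{2y}}{1+e^{2ks+2y}}
\]
solves \eqref{P} with $\mu(y)=2k^2/\cosh^2y$, provided that $k>0$ satisfies $\cosh(kT-y)=e^T\cosh y$. This gives $k=1+T^{-1}\log(1+e^{2y})+O(e^{-2T})$. The mass is $4\pi k(\tanh y+\tanh(kT-y))$.
Up to errors $O(1/T)$ in $C^2([-1,1])$, the parameter is $2/\cosh^2y$ and the mass is $4\pi(1+\tanh y)$. So $\mu$ has a nondegenerate maximum at some $y_*=O(1/T)$, where the mass is $4\pi+O(1/T)$ and has positive derivative.
Moreover at $y=y_*$,
\[
T(\log4-\max v)\to+\infty\qquad\text{as }T\to+\infty .
\]
Indeed, for any fixed $K$, $\log4-v$ is bounded away from zero for $-K\le s\le0$, and it is at least $(2K\log2-O(1))/T$ for $s\le-K$, with $O(1)$ independent of $K$.

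We have $L\pa_yv=\mu'(y)e^v$, and $\nu_2>0$ by Theorem A. So at $y_*$ we have $\nu_1=0$, and $\pa_yv$ is a first eigenfunction, positive because the mass increases. Testing the same equation with the first eigenfunction shows that
$\nu_1<0<\nu_2$ for $y$ slightly larger than $y_*$.

On a disk of radius $r$ the strictly stable solutions have parameter $8\sigma/(r(1+\sigma))^2$, mass $8\pi\sigma/(1+\sigma)$ and maximum $2\log(1+\sigma)$, where $0<\sigma<1$. Take $\sigma=1-K_0/T$. If $K_0$ is a large constant, the sum of this mass and that of the annulus at $y_*$ is less than $8\pi$.
If $T$ is then large, the maximum on the disk, which is $\log4-O(1/T)$, exceeds that on the annulus. Choose $r$ so that the parameter equals $\mu(y_*)$, and let $\om_0$ be the union of the annulus and of such a disk, with disjoint closures.

For $y$ near $y_*$ we obtain solutions on $\om_0$ with parameter $\mu(y)$. Since $\mu'(y_*)=0$, their total mass has positive derivative at $y_*$. Their maximum is attained on the disk, so it is an increasing function of $\mu(y)$. Two values $y_*<y_1<y_2$ close to $y_*$ therefore give
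nondegenerate solutions with $\nu_1<0$, whose masses are increasing and less than $8\pi$, and whose parameters and maxima are decreasing.

As in \cite{Dan}, join the two pieces by a channel which shrinks to a segment, to obtain smooth doubly connected domains $\om_j\supset\om_0$. By Beurling's estimate $G_{\om_j}1\to G_{\om_0}1$ uniformly, so $G_{\om_j}\to G_{\om_0}$ in the operator norm of $L^\infty$.
By the implicit function theorem both solutions persist on $\om_j$ for large $j$, and so do all the strict inequalities above. By Theorem A they are the solutions $v_{\lambda_1},v_{\lambda_2}$ of $\om_j$, and they satisfy $\nu_2>0$.
\end{proof}

\end{document}
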